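\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[mathscr]{euscript}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{reminder}[theorem]{Reminder}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\mc}[1]{\mathscr{#1}}
\newcommand{\unit}{{\mathbf 1}}
\newcommand{\co}{\colon\thinspace}

\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\BMod}{BMod}
\DeclareMathOperator{\twobar}{Bar}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title{$\E_k$-pushouts from the James construction}
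\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Hill and Lawson showed that certain pushouts of $\E_k$-algebras are
  relative tensor products over an enveloping $\E_{k+1}$-algebra. We give a
  short proof of their theorem, in full generality and without
  centralizers. Once the enveloping algebra is written as a James
  construction, the theorem reduces to the contractibility of a subdivided
  interval.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Gluing two commutative rings along a third is a linear problem: the answer
is a tensor product. Gluing associative rings produces words of every
length. For the $\E_k$-algebras that lie between these extremes, the words
give way to configurations of little $k$-cubes. It is therefore useful to
know when a pushout of $\E_k$-algebras is a tensor product after all.

Hill and Lawson found a large supply of such pushouts
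\cite[Theorem~6.3]{HillLawson}. They used them to write $H\F_p$ as a
relative smash product over a free $\E_3$-algebra, and to compute
associative quotients of the dual Steenrod algebra. The purpose of this
note is to give a short proof of their theorem.

\begin{theorem*}[\ref{thm:main}]
  Let $\mc C$ be a presentable $\E_{k+1}$-monoidal $\infty$-category, and
  let $A$ be an $\E_k$-algebra in $\mc C$ with enveloping
  $\E_{k+1}$-algebra $\E A$. Fix an $\E_{k+1}$-algebra $B$, an
  $\E_k$-algebra map $A \to B$, and an $\E_k$-algebra $R$ in
  $\LMod_{\E A}$. Then the square
  \[
  \begin{tikzcd}
    B \otimes A \otimes R \ar[r,"m \otimes 1"] \ar[d,swap,"1 \otimes m"] &
    B \otimes R \ar[d] \\
    B \otimes R \ar[r] &
    B \otimes_{\E A} R
  \end{tikzcd}
  \]
  is a pushout in $\Alg_{\E_k}(\LMod_B)$.
\end{theorem*}

\begin{remark}
  We use the language of \cite{HTT, HA}, so all colimits are homotopy
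  colimits. As in \cite{HillLawson}, presentability includes the
  requirement that $\otimes$ preserve colimits in each variable. The
  algebra $\E A$ is the value on $A$ of the left adjoint to
  $\Alg_{\E_{k+1}}(\mc C) \to \Alg_{\E_k}(\mc C)$, and so $A \to B$ extends
  to a map $\E A \to B$. The theorem is stated in \cite{HillLawson} for an
  $\E_k$-algebra $R$ in $\LMod_B$; that case is obtained by restricting $R$
  along this map.
\end{remark}

\subsection{Outline}

The model for the proof is the classical bimodule resolution
\[
  0 \to T \otimes V \otimes T \to T \otimes T \to T \to 0
\]
of the tensor algebra $T$ on a vector space $V$. A word with $n$ letters
can be cut in $n+1$ places, and consecutive cuts are separated by a letter.
The resolution is thus a sum, over all words in a basis of $V$, of
augmented chain complexes of subdivided intervals. This is why it is exact.

The same argument works for $\E_k$-algebras. By Dunn additivity, $\E A$ is
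the free associative algebra on the pointed object $A$ of the monoidal
$\infty$-category $\Alg_{\E_k}(\mc C)$. The tensor product there need not
preserve coproducts, so we cannot split $\E A$ by word length. However, it
does preserve weakly contractible colimits (Section~\ref{sec:tensors}).
This is enough to express $T = \E A$ as a James construction, that is, a
colimit of the powers $A^{\otimes n}$ along order-preserving injections.
Counting cuts (Lemma~\ref{lem:cuts}) then shows that $T$ is the pushout of
the bimodules
\[
  T \otimes T \leftarrow T \otimes A \otimes T \to T \otimes T.
\]
There are no coherence homotopies to match up, because we can work in the
slice over $T$, where $T$ is final (Proposition~\ref{prop:bimodule}).
Applying $B \otimes_T (-) \otimes_T R$ finishes the proof.

\subsection{Earlier work}

The original proof \cite[\S\S 2--6]{HillLawson} builds an $\infty$-category
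of objects with a unital $A$-action, computes its mapping spaces using
twisted arrow categories, and identifies it with the $\infty$-category of
$\E A$-modules by means of centralizers in arrow categories. It rests on
Lurie's existence theorem for centralizers of algebras over coherent
operads \cite[Theorem~5.3.1.14]{HA}. We need none of these steps. From that
proof we keep the use of Dunn additivity and of base change.

The closest precedent for our argument is Lurie's computation of the bar
construction on a free algebra
\cite[Proposition~5.2.2.12, Corollary~5.2.2.13]{HA}. As noted in
\cite[Remark~6.4]{HillLawson}, this leads to the theorem when $R = \unit$
and $\mc C$ is symmetric monoidal. Proposition~\ref{prop:bimodule} should
be regarded as a two-sided form of Lurie's result; the second side is what
allows an arbitrary $R$. The idea of studying $\E_k$-algebras through
weakly contractible colimits is also Lurie's
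\cite[Proposition~5.1.2.9]{HA}, and Heuts and Land use it to study
suspensions of $\E_n$-algebras \cite[\S 2]{HeutsLand}. The colimit formula
for free algebras goes back to James \cite{James}. Blans and Linskens
\cite{BlansLinskens} give a short modern proof of it, which also makes use
of monoidal slice categories.

\section{Words and cuts}\label{sec:cuts}

This section contains the one calculation that we need.

\begin{definition}
  Let $\I$ be the category whose objects are the integers $n \geq 0$,
  viewed as ordered sets $\{1 < \dots < n\}$, and whose morphisms are the
  order-preserving injections. It is strict monoidal under concatenation,
  written $p+q$.
\end{definition}

Associativity of concatenation gives a strictly commutative square of
categories
\begin{equation}\label{eq:index}
  \begin{tikzcd}[column sep=8em]
    \I \times \I \ar[r,"{(p,q) \mapsto (p+1,\,q)}"]
      \ar[d,swap,"{(p,q) \mapsto (p,\,1+q)}"] &
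    \I \times \I \ar[d,"+"] \\
    \I \times \I \ar[r,swap,"+"] & \I.
  \end{tikzcd}
\end{equation}

\begin{lemma}\label{lem:cuts}
  For any functor $F$ from $\I$ to a cocomplete $\infty$-category, the
  square
  \[
  \begin{tikzcd}
    \colim_{p,q} F(p+1+q) \ar[r] \ar[d] & \colim_{p,q} F(p+q) \ar[d] \\
    \colim_{p,q} F(p+q) \ar[r] & \colim_{p} F(p)
  \end{tikzcd}
  \]
  induced by \eqref{eq:index} is a pushout.
\end{lemma}

\begin{proof}
  The functor $F$ is the Yoneda embedding followed by a colimit-preserving
  functor \cite[Theorem~5.1.5.6]{HTT}, so it suffices to treat the Yoneda
  embedding. Colimits of presheaves are computed pointwise, so we may take
  $F$ to be the space-valued functor $\I(n,-)$ for some $n$. The colimit of
  a corepresentable functor is contractible, because it is the classifying
  space of a category with an initial object. In particular, the
  lower-right corner is a point.

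  An injection into a concatenation splits its source into consecutive
  blocks. Thus, naturally in $p$ and $q$,
  \begin{align*}
    \I(n,p+q) &= \coprod_{a+b=n} \I(a,p) \times \I(b,q), \\
    \I(n,p+1+q) &= \coprod_{\substack{a+e+b=n \\ e \in \{0,1\}}}
      \I(a,p) \times \I(b,q).
  \end{align*}
  Each summand is corepresentable on $\I \times \I$, so the other three
  corners are the discrete sets indexing these coproducts. The top map
  sends $(a,e,b)$ to $(a+e,b)$, and the left-hand map sends it to
  $(a,e+b)$.

  The homotopy pushout is therefore a graph, with one edge for each triple
  $(a,e,b)$. Write $t_a$ and $s_a$ for the vertices $(a,n-a)$ in the
  upper-right and lower-left corners respectively. The edge $(a,0,b)$ joins
  $t_a$ to $s_a$, and the edge $(a,1,b)$ joins $s_a$ to $t_{a+1}$. The
  graph is the path
  \[
  \begin{tikzcd}[column sep=small]
    t_0 \ar[r,dash] & s_0 \ar[r,dash] & t_1 \ar[r,dash] & s_1 \ar[r,dash] &
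    \cdots \ar[r,dash] & t_n \ar[r,dash] & s_n,
  \end{tikzcd}
  \]
  which is contractible.
\end{proof}

\section{Enveloping algebras}\label{sec:enveloping}

In this section we prove the associative form of the theorem, under a
hypothesis that is inherited by categories of algebras. We write $\Alg$ for
$\Alg_{\E_1}$, and identify $\Alg_{\E_0}(\mc D)$ with $\mc D_{\unit/}$.

\begin{definition}
  A colimit is \emph{weakly contractible} if its indexing $\infty$-category
  has contractible classifying space. A monoidal (or $\E_n$-monoidal)
  $\infty$-category is \emph{admissible} if it is cocomplete and $\otimes$
  preserves weakly contractible colimits in each variable.
\end{definition}

Pushouts and sifted colimits are weakly contractible. So are colimits over
$\I$, which has an initial object.

\begin{reminder}\label{rem:facts}
  We use four standard facts about an admissible $\mc D$.
  \begin{enumerate}
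    \item\label{it:colimits} Weakly contractible colimits of modules and of
      bimodules exist, and the forgetful functors to $\mc D$ preserve and
      detect them \cite[Corollary~4.2.3.5, Proposition~4.3.3.9]{HA}. The
      same holds for sifted colimits of algebras
      \cite[Proposition~3.2.3.1]{HA}.
    \item\label{it:tensor} Relative tensor products exist, are associative
      and unital, and are the geometric realizations of bar constructions
      \cite[\S\S 4.4.2--4.4.3]{HA}. Hence they preserve weakly contractible
      colimits in each variable.
    \item\label{it:slice} For an algebra $T$, the slice $\mc D_{/T}$ and
      its projection to $\mc D$ are monoidal, and
      $\Alg_{\E_i}(\mc D_{/T}) \simeq \Alg_{\E_i}(\mc D)_{/T}$ for
      $i = 0,1$; see \cite[\S 2.2.2]{HA} or \cite[\S 2.2]{BlansLinskens}.
    \item\label{it:james} An $\E_0$-algebra $X$ determines a monoidal
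      functor $\I \to \mc D$, $n \mapsto X^{\otimes n}$. The forgetful
      functor $\Alg(\mc D) \to \Alg_{\E_0}(\mc D)$ has a left adjoint $\E$,
      the \emph{enveloping algebra}, and multiplication gives an
      equivalence
      \begin{equation}\label{eq:james}
        \colim_{n \in \I} X^{\otimes n} \xrightarrow{\ \simeq\ } \E X.
      \end{equation}
      This is the James construction. It is the formula for free algebras
      of \cite[\S 3.1.3]{HA}, applied to $\E_0 \to \E_1$; see also
      \cite[Theorem~4.1 and \S 4.1]{BlansLinskens}.
  \end{enumerate}
\end{reminder}

For the rest of the section, fix an admissible $\mc D$ and an
$\E_0$-algebra $X$ in $\mc D$, and put $T = \E X$.

\begin{definition}\label{def:square}
  For a right $T$-module $N$ and a left $T$-module $M$, the two face maps
  $N \otimes T \otimes M \rightrightarrows N \otimes M$ in the augmented
  bar construction $\twobar_\bullet(N,T,M) \to N \otimes_T M$ form a
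  commutative square with the augmentation. We write $Q(N,M)$ for its
  restriction along $X \to T$:
  \[
  \begin{tikzcd}
    N \otimes X \otimes M \ar[r,"m \otimes 1"] \ar[d,swap,"1 \otimes m"] &
    N \otimes M \ar[d] \\
    N \otimes M \ar[r] & N \otimes_T M.
  \end{tikzcd}
  \]
  When $N$ or $M$ is a bimodule, this square inherits the outer actions.
\end{definition}

\begin{proposition}\label{prop:bimodule}
  The square $Q(T,T)$ is a pushout of $T$-bimodules.
\end{proposition}

\begin{proof}
  By Reminder~\ref{rem:facts}\eqref{it:colimits}, it is enough to show that
  it is a pushout in $\mc D$. The projection $\mc D_{/T} \to \mc D$ is
  monoidal and creates colimits, so $\mc D_{/T}$ is admissible. By
  Reminder~\ref{rem:facts}\eqref{it:slice}, the enveloping algebra of
  $X \to T$ in $\mc D_{/T}$ is the final object $\id_T$, and the square
  $Q(\id_T,\id_T)$ projects to $Q(T,T)$. Replacing $\mc D$ by $\mc D_{/T}$,
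  we may therefore assume that $T$ is a final object of $\mc D$. It now
  suffices to show that the pushout of the span
  \begin{equation}\label{eq:span}
    T \otimes T \xleftarrow{\ 1 \otimes m\ } T \otimes X \otimes T
    \xrightarrow{\ m \otimes 1\ } T \otimes T
  \end{equation}
  is also final. This depends only on the homotopy classes of the two maps.

  Apply Lemma~\ref{lem:cuts} to $F(n) = X^{\otimes n}$. Since $F$ is
  monoidal and $\otimes$ preserves $\I$-indexed colimits in each variable,
  \eqref{eq:james} identifies the resulting pushout square with
  \[
  \begin{tikzcd}
    T \otimes X \otimes T \ar[r,"u \otimes 1"] \ar[d,swap,"1 \otimes v"] &
    T \otimes T \ar[d] \\
    T \otimes T \ar[r] & T.
  \end{tikzcd}
  \]
  Here $u\co T \otimes X \to T$ is the map
  $\colim_p F(p+1) \to \colim_p F(p)$, and $v\co X \otimes T \to T$ is the
  map $\colim_q F(1+q) \to \colim_q F(q)$. Because $T$ is final, $u$ and
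  $v$ are homotopic to the multiplication maps. The pushout of
  \eqref{eq:span} is thus equivalent to $T$, as required.
\end{proof}

\begin{theorem}\label{thm:associative}
  For any algebra map $T \to B$ and any left $T$-module $M$, the square
  $Q(B,M)$ is a pushout in $\LMod_B(\mc D)$.
\end{theorem}

\begin{proof}
  The functor $B \otimes_T (-) \otimes_T M$, from $T$-bimodules to left
  $B$-modules, preserves pushouts by
  Reminder~\ref{rem:facts}\eqref{it:tensor}. It takes
  $T \otimes Y \otimes T$ to $B \otimes Y \otimes M$, naturally in $Y$, and
  it takes $\twobar_\bullet(T,T,T) \to T$ to
  $\twobar_\bullet(B,T,M) \to B \otimes_T M$. Hence it takes the pushout
  $Q(T,T)$ to $Q(B,M)$.
\end{proof}

\section{Tensor products of algebras}\label{sec:tensors}

To apply Theorem~\ref{thm:associative}, we need to know that
$\Alg_{\E_k}(\mc C)$ is admissible. This is a result of Lurie
\cite[Proposition~5.1.2.9]{HA}, and a reader content to quote it can pass
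to Section~\ref{sec:main}. We include a proof, with no claim of
originality, to show that no centralizers are concealed in it.

\begin{lemma}\label{lem:algebracolimits}
  If $\mc D$ is admissible, then $\Alg(\mc D)$ is cocomplete. If a monoidal
  functor $G\co \mc D \to \mc D'$ between admissible $\infty$-categories
  preserves weakly contractible colimits, then the induced functor
  $\Alg(\mc D) \to \Alg(\mc D')$ preserves all colimits.
\end{lemma}

\begin{proof}
  For both claims it is enough to treat initial objects, sifted colimits,
  and binary coproducts. The initial algebra is the unit, and sifted
  colimits are computed on underlying objects. The forgetful functor to
  $\E_0$-algebras is conservative and preserves geometric realizations, so
  every algebra is the realization of a simplicial algebra whose terms are
  enveloping algebras \cite[Proposition~4.7.3.14]{HA}. Since coproducts
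  commute with realizations, we need only consider the coproduct of $\E X$
  and $\E Y$. It exists, being $\E(X \amalg_{\unit} Y)$. It is preserved
  because $G$ preserves units and pushouts, and commutes with $\E$ by
  \eqref{eq:james}.
\end{proof}

\begin{reminder}\label{rem:bimodules}
  For an algebra $S$ in an admissible $\mc D$, the $\infty$-category
  $\BMod_S$ of $S$-bimodules is monoidal under $\otimes_S$
  \cite[Theorem~4.4.1.28, Proposition~4.4.3.12]{HA}. The forgetful functor
  to $\mc D$ is lax monoidal, and it induces an equivalence
  $\Alg(\BMod_S) \simeq \Alg(\mc D)_{S/}$ \cite[Corollary~3.4.1.7]{HA}. The
  construction is natural in lax monoidal functors, and
  $\BMod_{\unit} \simeq \mc D$ \cite[\S 3.3.3, Proposition~3.4.2.1]{HA}.
  Thus a lax monoidal functor $G\co \mc D \to \mc D$ lifts to a lax
  monoidal functor $\tilde G\co \mc D \to \BMod_{G(\unit)}$.

  Note that $\BMod_S$ is admissible. By Reminder~\ref{rem:facts} it has
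  weakly contractible colimits, and $\otimes_S$ preserves them. It also has
  an initial object, the free bimodule on the initial object of $\mc D$,
  and hence it has all colimits.
\end{reminder}

\begin{proposition}[Lurie]\label{prop:admissible}
  If $\mc C$ is an admissible $\E_{k+1}$-monoidal $\infty$-category, then
  $\Alg_{\E_k}(\mc C)$ is admissible under the tensor product inherited
  from $\mc C$.
\end{proposition}

\begin{proof}
  For $k = 0$, the $\infty$-category $\mc C_{\unit/}$ is cocomplete, and
  its tensor products and weakly contractible colimits are computed in
  $\mc C$.

  For $k > 0$, put $\mc D = \Alg_{\E_{k-1}}(\mc C)$. This is
  $\E_2$-monoidal, and it is admissible by induction. By Dunn additivity
  (\cite{Dunn}, \cite[Theorem~5.1.2.2]{HA}), we have
  $\Alg_{\E_k}(\mc C) \simeq \Alg(\mc D)$, which is cocomplete by
  Lemma~\ref{lem:algebracolimits}. Its tensor product is induced by the
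  second product on $\mc D$. This is a monoidal functor
  $\boxtimes\co \mc D \times \mc D \to \mc D$ whose underlying functor is
  equivalent to $\otimes$.

  Fix $S \in \Alg(\mc D)$. The functor $G = (-) \boxtimes S$ is lax
  monoidal with $G(\unit) = S$, so it lifts to a lax monoidal functor
  $\tilde G\co \mc D \to \BMod_S$ preserving the unit and weakly
  contractible colimits. We claim that $\tilde G$ is monoidal. The unit of
  $S$ gives a map $Y \to GY$, and the composite
  \[
    Y \otimes GZ \to GY \otimes_S GZ \to G(Y \otimes Z)
  \]
  is the interchange equivalence
  $(Y \boxtimes \unit) \otimes (Z \boxtimes S) \simeq
  (Y \otimes Z) \boxtimes S$. For $Z = \unit$, this says that $GY$ is the
  free right $S$-module on $Y$. The first map is therefore an equivalence
  for every $Z$. Hence so is the second, which proves the claim.

  On algebras, $(-) \boxtimes S$ now factors as
  \[
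    \Alg(\mc D) \xrightarrow{\ \tilde G\ } \Alg(\BMod_S)
    \simeq \Alg(\mc D)_{S/} \to \Alg(\mc D).
  \]
  The first functor preserves colimits by Lemma~\ref{lem:algebracolimits},
  and the projection from an undercategory preserves weakly contractible
  colimits. The same argument applies to $S \boxtimes (-)$.
\end{proof}

\section{Pushouts of \texorpdfstring{$\E_k$}{Ek}-algebras}\label{sec:main}

It remains to read Theorem~\ref{thm:associative} in the $\infty$-category
$\mc D = \Alg_{\E_k}(\mc C)$.

\begin{reminder}\label{rem:dunn}
  Dunn additivity gives an equivalence
  $\Alg(\mc D) \simeq \Alg_{\E_{k+1}}(\mc C)$ over $\mc D$. For an
  $\E_{k+1}$-algebra $B$, we also have
  \[
    \LMod_B(\mc D) \simeq \Alg_{\E_k}(\LMod_B(\mc C)).
  \]
  Indeed, let $\mc{LM}$ be the $\infty$-operad for an algebra together with
  a left module. Both sides are then the fiber over $B$ of the forgetful
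  functor from $\mc{LM} \otimes \E_k$-algebras to
  $\E_1 \otimes \E_k$-algebras. The same identifications are used in
  \cite[\S 6]{HillLawson}.
\end{reminder}

\begin{theorem}[Hill--Lawson]\label{thm:main}
  Let $\mc C$ be a presentable $\E_{k+1}$-monoidal $\infty$-category, and
  let $A$ be an $\E_k$-algebra in $\mc C$ with enveloping
  $\E_{k+1}$-algebra $\E A$. Fix an $\E_{k+1}$-algebra $B$, an
  $\E_k$-algebra map $A \to B$, and an $\E_k$-algebra $R$ in
  $\LMod_{\E A}$. Then the square
  \[
  \begin{tikzcd}
    B \otimes A \otimes R \ar[r,"m \otimes 1"] \ar[d,swap,"1 \otimes m"] &
    B \otimes R \ar[d] \\
    B \otimes R \ar[r] &
    B \otimes_{\E A} R
  \end{tikzcd}
  \]
  is a pushout in $\Alg_{\E_k}(\LMod_B)$.
\end{theorem}

\begin{proof}
  The $\infty$-category $\mc D = \Alg_{\E_k}(\mc C)$ is admissible by
  Proposition~\ref{prop:admissible}. Its unit is initial, so
  $\Alg_{\E_0}(\mc D) \simeq \mc D$. By Reminder~\ref{rem:dunn}, $\E A$ is
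  then the enveloping algebra of $A$ in $\mc D$, the map $\E A \to B$ is a
  map of algebras in $\mc D$, and $R$ is a left $\E A$-module in $\mc D$.
  The forgetful functor $\mc D \to \mc C$ is monoidal and preserves
  geometric realizations, so $B \otimes_{\E A} R$ can be formed in either
  category. The square is thus $Q(B,R)$. By Theorem~\ref{thm:associative},
  it is a pushout in $\LMod_B(\mc D) \simeq \Alg_{\E_k}(\LMod_B)$.
\end{proof}

\begin{remark}
  The proof uses only that $\mc C$ is admissible. It also covers
  $k = \infty$. In that case Proposition~\ref{prop:admissible} is
  immediate, because $\E_\infty$-algebras have sifted colimits and their
  tensor product is the coproduct.
\end{remark}

\begin{remark}
  There is a variant of the theorem with a coherent $\infty$-operad $\mc O$
  in place of $\E_k$ \cite[Proposition~6.2]{HillLawson}. It also follows
  from Theorem~\ref{thm:associative}, provided that we quote the existence
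  of centralizers in $\mc D = \Alg_{\mc O}(\mc C)$
  \cite[Theorem~5.3.1.14]{HA}, as Hill and Lawson do. Their existence says
  that each functor $(-) \otimes S\co \mc D \to \mc D_{S/}$ has a right
  adjoint. Applied to the monoidal structure and to its reverse, this shows
  that $\mc D$ is admissible. We do not reprove the intermediate results
  \cite[Theorems~5.3 and~5.4]{HillLawson}, whose hypotheses concern
  centralizers rather than colimits.
\end{remark}

\end{document}
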